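\documentclass[envcountsame,runningheads]{llncs}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\xE}{\mathcal{E}}
\newcommand{\xF}{\mathcal{F}}
\newcommand{\xM}{\mathcal{M}}
\newcommand{\xT}{\mathcal{T}}
\newcommand{\xV}{\mathcal{V}}
\newcommand{\ma}{\m{a}}
\newcommand{\mf}{\m{f}}
\newcommand{\mg}{\m{g}}
\newcommand{\mh}{\m{h}}
\newcommand{\mm}{\m{m}}
\newcommand{\all}{\m{all}}
\newcommand{\low}{\m{low}}
\newcommand{\rt}{\m{root}}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\cmp}[2]{\langle #1 > #2 \rangle}

\begin{document}

\title{Decidability and Undecidability of Confluence for Ordered Rewriting
with Knuth--Bendix Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Confluence of Ordered Rewriting with Knuth--Bendix Orders}
\institute{}
\maketitle

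\begin{abstract}
Problem~64 of the RTA list asks whether confluence of ordered rewriting is
decidable whenever the existential fragment of the reduction order is. For
lexicographic path orders the answer is known to be yes. We show that in
general it is no. The counterexample is a fixed Knuth--Bendix order with a
unary symbol of weight zero. It applies to confluence on all terms, and
also to ground confluence when any number of smaller symbols may be added
to the signature. For Knuth--Bendix orders without a unary symbol of weight
zero we prove the latter property decidable, as well as its variant in
which new symbols may have any precedence. The decision procedure rewrites
equations under linear arithmetic constraints.
\end{abstract}

\section{Introduction}

Ordered rewriting applies an instance of an equation in whichever direction
decreases a given reduction order. It copes with equations like
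commutativity and underlies unfailing completion~\cite{BDP89}. Termination
is automatic, but confluence is hard to check, because the steps that join
a critical pair vary with its instances. Sufficient conditions can be found
in~\cite{MN90,N93,W17}.

This paper is about the decision problem. Following work of Nieuwenhuis,
Dershowitz asked in 1993 whether confluence of ordered rewriting, with a
reduction order that is total on ground terms, is decidable when the
existential fragment of the order is~\cite{RTA64}. Comon, Narendran,
Nieuwenhuis and Rusinowitch~\cite{CNNR98,CNNR03} found a decision procedure
for orders whose constraints can be solved in a suitable way, a class that
includes lexicographic path orders. The list~\cite{RTA64} records the
general question as open. Undecidability is known when equations or rules
carry constraints of their own~\cite{CNNR98,SMM24}. It is also known for
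ground confluence over a fixed signature, even for terminating rewrite
systems~\cite{KNO90}. So the question concerns plain equations, applied to
terms that may contain variables or new symbols.

We study the Knuth--Bendix order (KBO), whose existential fragment is
decidable by a theorem of Korovin and Voronkov~\cite{KV05}, and obtain two
results. The first answers the question negatively. For one fixed KBO on
four symbols, confluence is undecidable, and so is ground confluence in all
extensions of the signature by smaller symbols. This KBO has a unary symbol
of weight zero. The second result shows that the latter property is
decidable for every KBO without such a symbol. For these orders we can also
decide the variant in which new symbols are placed anywhere in the
precedence. To our knowledge only sufficient conditions were available for
KBO. We do not settle this last variant in the presence of a unary symbol
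of weight zero.

The decision procedure builds on the treatment of logically constrained
rewriting by Sch\"opf and Middeldorp~\cite{SM23}; see also~\cite{WM18}.
There a critical pair is a single constrained equation, both sides are
rewritten under a shared constraint, and questions about the constraint go
to a solver. Our systems have no constraints to begin with. We create them
by abstracting subterms to constants of unknown weight.

\paragraph{Overview}
Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:confluence}
defines the confluence properties and recalls a critical pair criterion.
Section~\ref{sec:results} contains the undecidability proof and a
characterization of confluence by finitely many tests. In
Section~\ref{sec:automation} the tests are turned into an algorithm.
Section~\ref{sec:conclusion} describes what remains open.

\section{Preliminaries}
\label{sec:prelims}

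Our terminology follows~\cite{BN98}. Signatures are finite and contain a
constant. We write $\xT(\xF,\xV)$ for the terms and $\xT(\xF)$ for the
ground terms over a signature $\xF$. Constants have height $0$. An
\emph{equational system} (ES) $\xE$ is a finite set of equations
$\ell \approx r$, with no restriction on variables. Its symmetric closure
is $\xE^\pm$. We write $s \leftrightarrow_\xE t$ if $s|_p = \ell\sigma$ and
$t = s[r\sigma]_p$ for some $\ell \approx r \in \xE^\pm$, position $p$ and
substitution $\sigma$.

\begin{definition}
A \emph{KBO} on $\xF$ is given by a total precedence $\succ$, an integer
$w_0 \geqslant 1$, and weights $w \colon \xF \to \mathbb{N}$ with
$w(c) \geqslant w_0$ for all constants $c$. A unary symbol of weight $0$ is
called \emph{special} and must be greatest in the precedence. The weight
$w(t)$ of a term is the sum of the weights of its symbol occurrences, where
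variables count $w_0$. We have $s > t$ if no variable occurs more often in
$t$ than in $s$, and either $w(s) > w(t)$, or $w(s) = w(t)$ and one of the
following holds:
\begin{enumerate}
\item $t$ is a variable and $s = f^n(t)$ with $f$ special and $n > 0$,
\item $\rt(s) \succ \rt(t)$,
\item $s = h(s_1,\dots,s_n)$, $t = h(t_1,\dots,t_n)$, and $s_i > t_i$ for
the least $i$ with $s_i \neq t_i$.
\end{enumerate}
\end{definition}

Every KBO is well-founded, closed under contexts and substitutions, and
total on ground terms. Moreover, $t \geqslant s$ whenever $s$ is
homeomorphically embedded in $t$~\cite{BN98}.

The rewrite relation of the \emph{ordered system} $(\xE,>)$ is
${\to} = {\leftrightarrow_\xE} \cap {>}$. It terminates, and reducts of
ground terms are ground. The system is \emph{confluent} if $\to$ is
confluent on $\xT(\xF,\xV)$, and \emph{ground confluent} if $\to$ is
confluent on $\xT(\xF)$.

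An \emph{ordering constraint} is a Boolean combination of atoms $s = t$ and
$s > t$ with $s, t \in \xT(\xF,\xV)$. Its \emph{solutions} are the ground
substitutions that make it true.

\begin{theorem}[\cite{KV05}]
\label{thm:kv}
For every KBO on $\xF$ it is decidable whether an ordering constraint has a
solution in $\xT(\xF)$.
\qed
\end{theorem}

\section{Confluence}
\label{sec:confluence}

To rewrite terms with new symbols, such as Skolem constants, the order has
to be extended.

\begin{definition}
Let $>$ be a KBO on $\xF$. An \emph{extension} of $>$ is a KBO $>'$ on a
signature $\xF' \supseteq \xF$ with the same $w_0$, whose weights and
precedence agree with those of $>$ on $\xF$. Every extension is called an
\emph{$\all$-extension}. It is a \emph{$\low$-extension} if each new symbol
is below each symbol of $\xF$ in the precedence. For
$X \in \{\all,\low\}$, the system $(\xE,>)$ is \emph{$X$-confluent} if
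$(\xE,>')$ is ground confluent for every $X$-extension $>'$.
\end{definition}

Neither notion bounds the number, arities or weights of the new symbols. We
use $w$ and $\succ$ for extensions too.

\begin{example}
Let $\xF = \{\mh,\ma\}$ with weights $1$ and let $\xE$ consist of
$\mh(x) \approx \ma$ and $\mh(x) \approx x$. Every ground term rewrites to
$\ma$, so the system is ground confluent. It is not $\low$-confluent: for a
new constant $c$, the term $\mh(c)$ has the normal forms $\ma$ and $c$.
\end{example}

\begin{definition}
Let $\ell_1 \approx r_1$ and $\ell_2 \approx r_2$ be variable-disjoint
variants of equations in $\xE^\pm$, possibly of the same one. Let $p$ be a
non-variable position of $\ell_2$ and $\sigma$ a most general unifier of
$\ell_1$ and $\ell_2|_p$. The triple
$(\ell_2\sigma[r_1\sigma]_p,\, \ell_2\sigma,\, r_2\sigma)$ is a
\emph{critical peak} of $\xE$.
\end{definition}

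Up to renaming there are finitely many critical peaks. Ground terms $t$ and
$u$ are \emph{connected below} $s$ if there is a conversion
$t \leftrightarrow_\xE^* u$ consisting of ground terms smaller than $s$.
The next lemma combines the critical pair lemma of~\cite{BDP89} with the
connectedness criterion of Winkler and Buchberger~\cite{WB83}. We include
the short proof.

\begin{lemma}
\label{lem:cp}
Suppose that for every critical peak $(t,s,u)$ and ground substitution
$\theta$ with $s\theta > t\theta$ and $s\theta > u\theta$, the terms
$t\theta$ and $u\theta$ are connected below $s\theta$. Then $(\xE,>)$ is
ground confluent.
\end{lemma}

\begin{proof}
We first show that in every ground peak $t \leftarrow s \to u$ the terms
$t$ and $u$ are connected below $s$. By totality, both steps replace a
subterm by a smaller one. Steps at parallel positions commute. Otherwise we
may assume that $s|_p = \ell\sigma$, that $u = s[r\sigma]_p$, and that the
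other step is at or below $p$. If it is at a non-variable position of
$\ell$, we use the assumption and closure under contexts. If not, it
rewrites $x\sigma$ to some $v$, for a variable $x$ of $\ell$. Let $\sigma'$
agree with $\sigma$ except that $x\sigma' = v$. Then
\[
t \to^* s[\ell\sigma']_p \leftrightarrow_\xE s[r\sigma']_p
\mathrel{{}^*{\leftarrow}} u
\]
is a conversion below $s$.

Among the ground conversions between two given terms, take one whose
multiset of terms is minimal. Adjacent terms are distinct and hence
comparable. By the above the conversion has no peak, so it is a valley.
\qed
\end{proof}

\section{Main Results}
\label{sec:results}

We begin with undecidability. Let $\xF_0$ consist of a constant $\ma$ and
symbols $\mf$, $\mg$, $\mm$ of arities $1$, $6$, $4$. The KBO $>_0$ is
given by
\[
w(\mf) = 0 \qquad w_0 = w(\ma) = w(\mg) = w(\mm) = 1 \qquad
\mf \succ \mg \succ \mm \succ \ma
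\]
An extension of $>_0$ is \emph{tame} if $\ma$ is its greatest constant of
weight $1$. All $\low$-extensions are tame, including $>_0$ itself. So are
all extensions whose new constants have weight at least $2$, wherever they
are placed in the precedence.

We write $\num{n}$ for $\mf^n(\ma)$. Every term is uniquely of the form
$\mf^n(b)$ with $\rt(b) \neq \mf$, and we call $b$ its \emph{base}. A base
is \emph{foreign} if it is neither $\ma$ nor a variable. Since $\mf$ is the
only special symbol, in a tame extension a foreign base either has weight
at least $2$ or is a constant of weight $1$ below $\ma$.

A two-counter machine $\xM$ has instructions labeled $1,\dots,p$. The label
$0$ means halting. An instruction either increments a counter and jumps to
a label $j$, or it tests a counter. A test decrements a positive counter
and jumps to $j$, and jumps to $k$ if the counter is zero. It is
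undecidable whether $\xM$ halts when started at label $1$ with both
counters zero~\cite{M67}.

\begin{definition}
We use the abbreviations
\begin{gather*}
P(x,y) = \mg(\ma,\ma,x,x,x,y) \qquad
Q(z,x,y) = \mg(z,\mf(\ma),y,x,x,\ma) \\
S(y) = \mm(y,\num{1},\ma,\ma)
\end{gather*}
The ES $\xE_\xM$ consists of the equations
\begin{align}
P(\mf(x),y) &\approx P(x,\mf(y)) \label{e1} \\
Q(\mf(z),x,y) &\approx Q(z,\mf(x),y) \label{e2} \\
Q(z,x,\mf(y)) &\approx Q(z,\mf(x),y) \label{e3} \\
Q(z,x,\ma) &\approx \ma \label{e4} \\
P(\ma,y) &\approx S(y) \label{e5} \\
P(x,y) &\approx Q(\ma,x,y) \label{e6} \\
P(x,y) &\approx Q(x,\ma,y) \label{e7} \\
Q(\ma,x,y) &\approx Q(x,\ma,y) \label{e8}
\end{align}
and the following \emph{machine equations}. One is
$\mm(\ma,z,x_1,x_2) \approx \ma$. An instruction $i$ that increments the
first counter contributes
\[
\mm(\mf(y),\num{i},x_1,x_2) \approx \mm(y,\num{j},\mf(x_1),x_2)
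\]
and an instruction $i$ that tests the first counter contributes
\begin{align*}
\mm(\mf(y),\num{i},\mf(x_1),x_2) &\approx \mm(y,\num{j},x_1,x_2) \\
\mm(\mf(y),\num{i},\ma,x_2) &\approx \mm(y,\num{k},\ma,x_2)
\end{align*}
Instructions for the second counter act in the same way on the last
argument.
\end{definition}

The term $S(\num{n})$ runs $\xM$ for $n$ steps and becomes $\ma$ if the
time runs out. The purpose of \eqref{e1}--\eqref{e8} is to make
$S(\num{n})$ convertible with $\ma$ for every $n$, without doing so for
$S(y)$.

\begin{example}
The term $Q(\ma,u,\ma)$ rewrites to $\ma$ by \eqref{e4}. For
$u = \mf(\ma)$ it also starts the machine:
\[
Q(\ma,\mf(\ma),\ma) \to P(\mf(\ma),\ma) \to P(\ma,\num{1}) \to S(\num{1})
\]
If $c$ is a new constant of weight $1$ below $\ma$, then for $u = \mf(c)$
the computation turns back as soon as the base $c$ is exposed:
\[
Q(\ma,\mf(c),\ma) \to P(\mf(c),\ma) \to P(c,\num{1}) \to Q(c,\ma,\num{1})
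\to Q(c,\num{1},\ma) \to \ma
\]
\end{example}

\begin{theorem}
\label{thm:undec}
If $\xM$ halts then $(\xE_\xM,>_0)$ is not ground confluent. If $\xM$ does
not halt then $(\xE_\xM,>)$ is confluent for every tame extension $>$ of
$>_0$.
\end{theorem}

In \eqref{e1}--\eqref{e5} and in the machine equations, the left-hand side
is greater than the right-hand side. For \eqref{e4}, \eqref{e5} and the
first machine equation the weight decreases. In the other cases both sides
have the same weight, root and variable occurrences, and the first
differing argument loses an $\mf$. So these equations are used only from
left to right. The following lemma deals with \eqref{e6}--\eqref{e8}.

\begin{lemma}
\label{lem:orient}
Let $>$ be an extension of $>_0$ and let $u$ and $v$ be terms.
\begin{enumerate}
\item
If $w(u) \geqslant 2$ then $P(u,v) > Q(\ma,u,v) > Q(u,\ma,v)$.
\item
If $u$ is ground and $w(u) = 1$ then $Q(\ma,u,v) > P(u,v)$. In this case
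also $P(u,v) > Q(u,\ma,v)$ if $\ma > u$, and $Q(u,\ma,v) > Q(\ma,u,v)$ if
$u > \ma$.
\item
If the base of $u$ is a variable then no rewrite step uses an instance of
\eqref{e6}--\eqref{e8} with $x \mapsto u$.
\end{enumerate}
\end{lemma}

\begin{proof}
The terms $P(u,v)$, $Q(\ma,u,v)$ and $Q(u,\ma,v)$ contain three, two and
one copies of $u$, and one copy of $v$ each. Their weights exceed $w(v)$ by
$3 + 3w(u)$, $4 + 2w(u)$ and $5 + w(u)$. This gives the first claim. In the
second claim, weights and variable occurrences agree, and the first two
arguments of $\mg$ decide the comparisons.

For the third claim, substitute for the base of $u$ first a ground term of
weight at least $2$, and then $\mf(\ma)$. By the first two claims, the
three terms are ordered in exactly opposite ways under these two
substitutions. The same holds inside any context. Since $>$ is closed under
substitutions, replacing one of the three terms by another cannot be
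decreasing.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:undec}]
Suppose $\xM$ halts after $n$ steps with counters $n_1$ and $n_2$. Then
\begin{align*}
\ma \leftarrow Q(\ma,\num{n+1},\ma) \to P(\num{n+1},\ma)
&\to^* P(\ma,\num{n+1}) \\
&\to S(\num{n+1}) \to^* \mm(\num{1},\num{0},\num{n_1},\num{n_2})
\end{align*}
and the two ends are different ground normal forms.

Suppose $\xM$ does not halt, and let $>$ be a tame extension on $\xF'$. We
construct a map $\val{\cdot}$ from $\xT(\xF',\xV)$ to itself such that
\begin{itemize}
\item[(a)] $s \to t$ implies $\val{s} = \val{t}$, and
\item[(b)] $\val{s} = s$ for every normal form $s$.
\end{itemize}
Then $\val{s}$ is the only normal form of $s$, and confluence follows from
termination.

We assign to each symbol $h$ an operation $h^*$ on terms, and put
$\val{x} = x$ for variables and
$\val{h(t_1,\dots,t_n)} = h^*(\val{t_1},\dots,\val{t_n})$. For
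$h \notin \{\mg,\mm\}$ we take $h^*(t_1,\dots,t_n) = h(t_1,\dots,t_n)$. The
term $\mm^*(t_1,\dots,t_4)$ is obtained from $\mm(t_1,\dots,t_4)$ by
applying machine equations from left to right at the root as long as
possible. This is well defined, as their left-hand sides are pairwise
non-unifiable. Let $S^*(v) = \mm^*(v,\num{1},\ma,\ma)$. Since $\xM$ does
not halt, $S^*(\num{n}) = \ma$ for all $n$.

For terms $t = \mf^i(b)$, $u = \mf^j(c)$ and $v = \mf^k(d)$ with bases $b$,
$c$, $d$, let $n = i + j + k$ and define
\begin{align*}
Q^*(t,u,v) &= \begin{cases}
\ma & \text{if $d = \ma$} \\
S^*(\mf^n(d)) & \text{if $d \neq \ma$ and $b = c = \ma$} \\
Q(c,\mf^n(\ma),d) & \text{if $d \neq \ma$, $b = \ma$ and $c$ is foreign} \\
Q(b,\mf^n(c),d) & \text{otherwise}
\end{cases} \\
P^*(u,v) &= \begin{cases}
P(c,\mf^j(v)) & \text{if $c$ is a variable} \\
Q^*(u,\ma,v) & \text{otherwise}
\end{cases}
\end{align*}
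We let $\mg^*(t_1,\dots,t_6)$ be $P^*(u,v)$ if
$\mg(t_1,\dots,t_6) = P(u,v)$, and $Q^*(t,u,v)$ if
$\mg(t_1,\dots,t_6) = Q(t,u,v)$. These cases exclude each other because of
$t_2$. In all other cases $\mg^*(t_1,\dots,t_6) = \mg(t_1,\dots,t_6)$.

For (a) it suffices to show that the operations satisfy each equation under
the assignments that arise from rewrite steps.
\begin{itemize}
\item
The machine equations and \eqref{e4} hold by definition.
\item
The value $Q^*(t,u,v)$ depends only on $b$, $c$, $d$ and $n$. This yields
\eqref{e2} and \eqref{e3}, and also \eqref{e1} if $c$ is not a variable. If
$c$ is a variable then $P^*(\mf(u),v)$ and $P^*(u,\mf(v))$ both equal
$P(c,\mf^{j+1}(v))$.
\item
For \eqref{e5} we have $P^*(\ma,v) = Q^*(\ma,\ma,v)$. If $d \neq \ma$ this
is $S^*(v)$. If $d = \ma$ it is $\ma$, and $S^*(v) = S^*(\num{k}) = \ma$.
\item
Consider a step that uses one of \eqref{e6}--\eqref{e8} with a substitution
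$\sigma$. Let $u = \val{x\sigma}$ and $v = \val{y\sigma}$. By
Lemma~\ref{lem:orient}(3) the base of $x\sigma$ is not a variable. Every
operation other than $\mf^*$ returns a term whose root is a function symbol
different from $\mf$. Hence the base $c$ of $u$ is not a variable either,
and $P^*(u,v) = Q^*(u,\ma,v)$. It remains to compare $Q^*(\ma,u,v)$ with
$Q^*(u,\ma,v)$. If $d = \ma$, both are $\ma$. If $c = \ma$, the bases and
the sum of the exponents agree. Otherwise $c$ is foreign and both values
are $Q(c,\mf^{j+k}(\ma),d)$.
\end{itemize}

We prove (b) by induction on $s$. Variables are immediate. Otherwise the
arguments of $s$ are normal forms and thus fixed by $\val{\cdot}$. If
$\rt(s) = \mm$ then no machine equation applies, so $\val{s} = s$. Only two
further cases need an argument.
\begin{itemize}
\item
Let $s = P(u,v)$. By \eqref{e1} and \eqref{e5}, $u$ is a base different
from $\ma$. If $u$ were foreign, tameness and Lemma~\ref{lem:orient}(1,2)
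would give $s \to Q(u,\ma,v)$ by \eqref{e7}. So $u$ is a variable and
$P^*(u,v) = s$.
\item
Let $s = Q(t,u,v)$. By \eqref{e2}--\eqref{e4} we have $t = b$ and
$v = d \neq \ma$. Suppose $b = \ma$ and $c$ is not a variable. Then either
$w(u) \geqslant 2$ and $s \to Q(u,\ma,v)$ by \eqref{e8}, or $u$ is ground
of weight $1$ and $s \to P(u,v)$ by \eqref{e6}. Both are impossible. Hence
the last clause of $Q^*$ applies and $Q^*(t,u,v) = Q(b,\mf^j(c),d) = s$.
\qed
\end{itemize}
\end{proof}

Our second result reduces $X$-confluence to finitely many tests when there
is no special symbol. One would like to replace the variables of a critical
peak by fresh constants, but comparisons in a KBO can force a variable to
have a root in $\xF$.

\begin{example}
\label{exa:forced}
Let $\mh \succ \m{b} \succ \ma$, all of weight $1$. The constraint
$\mh(\m{b}) > x \land x > \mh(\ma)$ is solved by $x = \mh(c)$, for a new
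constant $c$ of weight $1$ with $\m{b} \succ c \succ \ma$. In no extension
is it solved by a constant.
\end{example}

So we keep the subterms of certain weights and hide all others.

\begin{definition}
\label{def:abs}
Let $>$ be any KBO on $\xF$, let $>'$ be an extension on $\xF'$, and let
$W \subseteq \mathbb{N}$ be finite. A term $v \in \xT(\xF')$ is
\emph{visible} if $\rt(v) \in \xF$ and $w(v) \in W$, and \emph{hidden}
otherwise. For every hidden $v$ take a fresh constant $c_v$ of weight
$w(v)$. The \emph{abstraction} $\alpha$ is defined by
\[
\alpha(v) = \begin{cases}
h(\alpha(v_1),\dots,\alpha(v_n))
& \text{if $v = h(v_1,\dots,v_n)$ is visible} \\
c_v & \text{if $v$ is hidden}
\end{cases}
\]
The map $\beta$ replaces every constant $c_v$ in a term by $v$. For hidden
$v$ let
\[
L(v) = \begin{cases}
\{ h \in \xF \mid \rt(v) \succ h \} & \text{if $w(v) \in W$} \\
\varnothing & \text{otherwise}
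\end{cases}
\]
In the precedence we put $c_v$ above the symbols of $L(v)$ and below the
rest of $\xF$. We put $c_v \succ c_{v'}$ if $L(v) \supsetneq L(v')$, or if
$L(v) = L(v')$ and $v >' v'$.
\end{definition}

The sets $L(v)$ are initial segments of $\xF$ that contain no special
symbol. Hence every finite set $C$ of the new constants determines an
extension $>_C$ of $>$ on $\xF \cup C$. It is a $\low$-extension if $>'$ is
one. Both $\alpha$ and $\beta$ preserve weights, and
$\beta(\alpha(v)) = v$.

\begin{example}
In Example~\ref{exa:forced} take $W = \{1,2\}$. Then
$v = \mh(\mh(\m{b}))$ is hidden and $\mh(\mh(\ma)) >_C c_v$, although
$v > \mh(\mh(\ma))$. So $\beta$ may reverse a rewrite step.
\end{example}

What $\beta$ does preserve is being smaller than an abstraction. This is
all that Lemma~\ref{lem:cp} requires.

\begin{lemma}
\label{lem:abs}
Let $v \in \xT(\xF')$ and $\alpha(v), q \in \xT(\xF \cup C)$. If
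$\alpha(v) >_C q$ then $v >' \beta(q)$. Consequently, if also
$\alpha(v') \in \xT(\xF \cup C)$, then $\alpha(v) >_C \alpha(v')$ if and
only if $v >' v'$.
\end{lemma}

\begin{proof}
We use induction on $v$. Since weights are preserved, we may assume
$w(v) = w(q)$. There are four cases.
\begin{enumerate}
\item
Suppose $v$ is visible and $\rt(q) \in \xF$. If the roots differ then
$\rt(v) \succ \rt(q) = \rt(\beta(q))$. Otherwise there is an $i$ such that
the arguments satisfy $\alpha(v_j) = q_j$ for $j < i$ and
$\alpha(v_i) >_C q_i$. Then $v_j = \beta(q_j)$ for $j < i$, and
$v_i >' \beta(q_i)$ by the induction hypothesis.
\item
Suppose $v$ is visible and $q = c_{v'}$. Then $w(v') = w(v) \in W$, and
since $v'$ is hidden, $\rt(v') \notin \xF$. From $\rt(v) \succ c_{v'}$ we
get $\rt(v) \notin L(v')$ and thus $\rt(v) \succ \rt(v')$.
\item
Suppose $v$ is hidden and $\rt(q) \in \xF$. Then $\rt(q) \in L(v)$, so
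$\rt(v) \succ \rt(\beta(q))$.
\item
Suppose $v$ is hidden and $q = c_{v'}$. If $L(v) = L(v')$ then $v >' v'$ by
definition. Otherwise there is some $h \in L(v) \setminus L(v')$. Then the
common weight of $v$ and $v'$ lies in $W$, and
$\rt(v) \succ h \succ \rt(v')$.
\end{enumerate}
In each case $v >' \beta(q)$. The second statement follows because $\alpha$
is injective and both orders are total on ground terms.
\qed
\end{proof}

\begin{definition}
\label{def:test}
Let $>$ be a KBO on $\xF$ without special symbol. Let $(t,s,u)$ be a
critical peak of $\xE$ and let $N$ be the number of non-variable subterms
of $t$, $s$ and $u$. An \emph{$X$-test} consists of
\begin{enumerate}
\item
an instance $(t\tau,s\tau,u\tau)$, where $\tau$ maps the variables of the
peak to ground terms of height at most $N$ built from $\xF$ and fresh
constants, and
\item
a total precedence on $\xF \cup C$ extending $\succ$, where $C$ is the set
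of fresh constants in the instance. If $X = \low$ then $C$ must lie below
$\xF$.
\end{enumerate}
Every assignment $\omega$ of integer weights $\omega_c \geqslant w_0$ to
the constants $c \in C$ determines an $X$-extension $>_\omega$. The test is
\emph{passed} if $t\tau$ and $u\tau$ are joinable in $(\xE,>_\omega)$ for
all $\omega$ with $s\tau >_\omega t\tau$ and $s\tau >_\omega u\tau$.
\end{definition}

Up to the names of the fresh constants there are finitely many $X$-tests,
and they can be computed from $\xE$ and $>$.

\begin{theorem}
\label{thm:tests}
Let $>$ be a KBO without special symbol and $X \in \{\all,\low\}$. The
system $(\xE,>)$ is $X$-confluent if and only if all $X$-tests are passed.
\end{theorem}

\begin{proof}
The tests are necessary, because for the relevant $\omega$ we have the
ground peak $t\tau \leftarrow s\tau \to u\tau$ in an $X$-extension.

Suppose all tests are passed and let $>'$ be an $X$-extension. We verify
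the condition of Lemma~\ref{lem:cp} for $(\xE,>')$. So let $(t,s,u)$ be a
critical peak and $\theta$ a ground substitution with $s\theta >' t\theta$
and $s\theta >' u\theta$. We apply Definition~\ref{def:abs} with
\[
W = \{ w(e\theta) \mid
\text{$e$ is a non-variable subterm of $t$, $s$ or $u$} \}
\]
and put $x\tau = \alpha(x\theta)$ for the variables $x$ of the peak. Each
term $e\theta$ in the definition of $W$ is visible. By induction,
$\alpha(e\theta) = e\tau$ for all subterms $e$ of $t$, $s$ and $u$.

Since $\xF$ has no special symbol, a visible term is strictly heavier than
its arguments. Hence a path in $x\tau$ contains at most $|W| \leqslant N$
symbols of $\xF$, and $x\tau$ has height at most $N$. So
$(t\tau,s\tau,u\tau)$ with the precedence of Definition~\ref{def:abs} is an
$X$-test. Let $C$ be its set of fresh constants and let $\omega$ give each
$c_v \in C$ the weight $w(v)$, so that ${>_\omega} = {>_C}$.

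Lemma~\ref{lem:abs} yields $s\tau >_C t\tau$ and $s\tau >_C u\tau$. As the
test is passed, $t\tau$ and $u\tau$ are joinable in $(\xE,>_C)$. Every term
$q$ in the joining sequences satisfies $\alpha(s\theta) = s\tau >_C q$, and
hence $s\theta >' \beta(q)$ by Lemma~\ref{lem:abs}. No constant of $C$
occurs in $\xE$, so $\beta$ preserves $\leftrightarrow_\xE$. Applying
$\beta$ to the joining sequences therefore connects $t\theta$ and $u\theta$
below $s\theta$.
\qed
\end{proof}

\section{Automation}
\label{sec:automation}

A test still involves infinitely many weight assignments. We handle them
together by rewriting the pair $t\tau \approx u\tau$ as one constrained
equation, in the manner of~\cite{SM23}. The case distinction on ordering
conditions follows the confluence trees of~\cite{CNNR98,CNNR03}.

Fix a test and regard the weights $\omega_c$ as integer variables. The
weight of a term in $\xT(\xF \cup C)$ is then a linear expression. For two
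such terms $p$ and $q$ we define the formula
\[
\cmp{p}{q} \;=\; \bigl(w(p) > w(q)\bigr) \lor
\bigl(w(p) = w(q) \land \chi\bigr)
\]
If $\rt(p) \succ \rt(q)$ then $\chi$ is $\m{true}$. If the roots agree and
$p_i$, $q_i$ are the first differing arguments then $\chi$ is
$\cmp{p_i}{q_i}$. In all other cases $\chi$ is $\m{false}$. An assignment
$\omega$ satisfies $\cmp{p}{q}$ exactly when $p >_\omega q$. All formulas
below belong to linear integer arithmetic, so their satisfiability is
decidable.

Let $R(p)$ be the set of all $p[r\sigma]_\pi$ such that
$\ell \approx r \in \xE^\pm$, $p|_\pi = \ell\sigma$, and $\sigma$ maps the
variables of $r$ that do not occur in $\ell$ to constants of $\xF \cup C$.
This set is finite and computable. If $p$ is reducible in $(\xE,>_\omega)$
then $p >_\omega p'$ for some $p' \in R(p)$. Indeed, replacing the value of
such a variable by a constant occurring in it does not increase the reduct.

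\begin{definition}
The \emph{initial equation} of the test is
\[
t\tau \approx u\tau ~ \Bigl[\, \cmp{s\tau}{t\tau} \land \cmp{s\tau}{u\tau}
\land \bigwedge_{c \in C} \omega_c \geqslant w_0 \,\Bigr]
\]
We write
$p \approx q~[\varphi] \rightsquigarrow
p' \approx q~[\varphi \land \cmp{p}{p'}]$
if $p' \in R(p)$ and the new constraint is satisfiable. Steps on the
right-hand side are defined likewise. An equation $p \approx q~[\varphi]$
is \emph{stuck} if $p \neq q$ and the following formula is satisfiable:
\[
\varphi \land \bigwedge_{p' \in R(p)} \lnot\cmp{p}{p'}
\land \bigwedge_{q' \in R(q)} \lnot\cmp{q}{q'}
\]
\end{definition}

\begin{example}
Consider the equations $x \cdot y \approx y \cdot x$ and
$\mh(x \cdot y) \approx x$, with all weights $1$. The critical peak
$(\mh(y \cdot x),\mh(x \cdot y),x)$ has a test with $x\tau = d$,
$y\tau = c$ and $d \succ c$. After simplifying constraints we obtain
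\[
\mh(c \cdot d) \approx d ~ [\omega_d \geqslant \omega_c \geqslant 1]
~\rightsquigarrow~
c \approx d ~ [\omega_d \geqslant \omega_c \geqslant 1]
\]
Commutativity does not apply to $c \cdot d$, as it would require
$\omega_c > \omega_d$. The second equation is stuck.
\end{example}

\begin{lemma}
\label{lem:tree}
The set of equations reachable from the initial equation of an $X$-test is
finite and computable. If it contains a stuck equation then $(\xE,>)$ is
not $X$-confluent. Otherwise the test is passed.
\end{lemma}

\begin{proof}
Constraints only grow along $\rightsquigarrow$. So if $\omega$ satisfies
the constraint of a reachable equation, all steps leading to that equation
are rewrite steps of $(\xE,>_\omega)$.

The relation $\rightsquigarrow$ is computable and finitely branching. An
infinite sequence would contain infinitely many steps $p_0, p_1, \dots$ on
one side. As $\xF \cup C$ is finite, Kruskal's theorem~\cite{BN98} gives
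$i < j$ such that $p_i$ is embedded in $p_j$. Take an $\omega$ satisfying
the constraint at the point where $p_j$ is reached. Then $p_i >_\omega p_j$
and $p_j \geqslant_\omega p_i$, a contradiction. K\"onig's lemma now gives
the first claim.

If $p \approx q~[\varphi]$ is reachable and stuck, with witness $\omega$,
then $p$ and $q$ are different normal forms of $s\tau$ in
$(\xE,>_\omega)$.

Finally, suppose no reachable equation is stuck, and let $\omega$ satisfy
the initial constraint. Perform $\rightsquigarrow$ steps that decrease
$>_\omega$ as long as possible. We arrive at an equation
$p \approx q~[\varphi]$ such that $\omega$ satisfies $\varphi$ and all
negated comparisons in the definition of being stuck. Hence $p = q$, and
$t\tau$ and $u\tau$ are joinable.
\qed
\end{proof}

\begin{theorem}
\label{thm:dec}
Given an ES $\xE$ and a KBO $>$ without special symbol, both
$\all$-confluence and $\low$-confluence of $(\xE,>)$ are decidable.
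\end{theorem}

\begin{proof}
By Theorem~\ref{thm:tests} and Lemma~\ref{lem:tree}, the system is
$X$-confluent if and only if none of its finitely many $X$-tests reaches a
stuck equation, and this can be checked effectively.
\qed
\end{proof}

We return to the question from the introduction. When confluence is taken
over extended signatures, the hypothesis on the existential fragment should
be read in the same way. The abstraction shows that it still holds, even
with a special symbol.

\begin{lemma}
\label{lem:constraints}
For every KBO and $X \in \{\all,\low\}$ it is decidable whether an ordering
constraint has a solution in some $X$-extension.
\end{lemma}

\begin{proof}
Let the constraint have $N$ non-variable subterms and a solution $\theta$
in an $X$-extension. Define $W$ and $\tau$ from these subterms as in the
proof of Theorem~\ref{thm:tests}. By Lemma~\ref{lem:abs}, $\tau$ is a
solution in an $X$-extension by constants. A path in $x\tau$ contains at
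most $N$ non-special symbols of $\xF$. So, up to renaming constants, $\tau$
arises from one of finitely many substitutions of height at most $N$ by
inserting a power of the special symbol $f$, if there is one, above each
symbol.

For each of these substitutions and each admissible precedence, regard the
exponents and the new weights as integer variables. If $p$ and $q$ do not
have root $f$, then $f^i(p) > f^j(q)$ is equivalent to
\[
w(p) > w(q) \;\lor\; \bigl( w(p) = w(q) \land
(i > j \lor (i = j \land p > q)) \bigr)
\]
and $f^i(p) = f^j(q)$ is equivalent to $i = j \land p = q$. Together with
the definition of KBO, this translates the constraint recursively into
linear integer arithmetic. The constraint has a solution in an
$X$-extension if and only if one of the finitely many resulting formulas is
satisfiable.
\qed
\end{proof}

\begin{corollary}
Problem~64 of the RTA list has a negative answer. For the reduction order
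$>_0$, which is total on ground terms, satisfiability of ordering
constraints is decidable, both over $\xF_0$ and over $\low$-extensions. Yet
it is undecidable whether a given system $(\xE,>_0)$ is confluent, and it
is undecidable whether it is $\low$-confluent.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:kv} and Lemma~\ref{lem:constraints} give the first part.
By Theorem~\ref{thm:undec}, each of the two confluence properties holds for
$(\xE_\xM,>_0)$ if and only if $\xM$ does not halt.
\qed
\end{proof}

\section{Concluding Remarks}
\label{sec:conclusion}

We have shown that decidable ordering constraints do not make confluence of
ordered rewriting decidable. For $\low$-confluence with KBOs the special
symbol is responsible: the property is decidable without it and undecidable
in general with it. The decidability proof uses its absence essentially
only once, to bound the height of an abstraction.

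Whether $\all$-confluence is decidable for KBOs with a special symbol
remains open. Our reduction does not cover this case. If a new constant $c$
of weight $1$ is placed above $\ma$, then $Q(\ma,c,\ma)$ has the normal
forms $\ma$ and $P(c,\ma)$ whatever the machine does.

We have neither implemented the procedure of Section~\ref{sec:automation}
nor determined its complexity. A practical version should generate tests on
demand instead of enumerating all terms up to the height bound.

\end{document}
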